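\documentclass{llncs}
\usepackage{amssymb, amsmath}
\newcommand{\boxi}{\ensuremath{\mathrm{box}}}
\begin{document}
\pagestyle{plain}
\title{Boxicity of Line Graphs: A Greedy Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity $\boxi(G)$ of a graph $G$ is the least dimension in which $G$
can be represented by intersections of axis-parallel boxes. Chandran, Mathew
and Sivadasan proved that if $G$ is the line graph of a multigraph and $G$ has
maximum degree $\Delta$, then
$\boxi(G)\leq 2\Delta(\lceil\log_2\log_2\Delta\rceil+3)+1$. In this paper, we
give a short, self-contained proof of their theorem, based on two greedy
colourings. The proof also gives the linear bound $\boxi(G)\leq 7\omega+5$,
where $\omega$ is the clique number of $G$.

Both bounds come from showing that a graph of maximum degree $D$ has
separation dimension at most $7D+5$. A change in one step gives
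$2D+O(\log D)$. These estimates improve the bound $20D$ of Scott and Wood.
\end{abstract}

\section{Introduction}
A \emph{$k$-box} is a product of $k$ closed intervals of the real line, where
an interval may be a single point. A \emph{$k$-box representation} of a graph
$G$ assigns a $k$-box to each vertex in such a way that two distinct vertices
are adjacent exactly when their boxes meet. The \emph{boxicity} $\boxi(G)$ is
the least positive integer $k$ for which such a representation exists.

\subsection{Background}
Boxicity goes back to Roberts \cite{Roberts}. For a graph of maximum degree
$\Delta$, Chandran, Francis and Sivadasan \cite{CFS} bounded it by
$2\Delta^2$, and Esperet \cite{Esperet} by $\Delta^2+2$. Adiga, Bhowmick and
Chandran \cite{ABC} obtained $O(\Delta\log^2\Delta)$ and showed that some
graphs need $\Omega(\Delta\log\Delta)$ dimensions. A recent preprint of
Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS} gives the matching
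upper bound $O(\Delta\log\Delta)$.

Line graphs need fewer dimensions. Chandran, Mathew and Sivadasan \cite{CMS}
proved that if $G$ is the line graph of a multigraph and $\Delta=\Delta(G)$,
then
\begin{equation}
\label{cmsbound}
\boxi(G)\leq 2\Delta(\lceil\log_2\log_2\Delta\rceil+3)+1.
\end{equation}
Their proof builds a family of permutations recursively and uses it to
represent fully subdivided graphs. It then reaches line graphs through split
graphs, critical clique graphs and a doubling lemma for bipartite graphs.

Basavaraju et al.\ \cite{Pairwise,BCGMR} identified the boxicity of the line
graph of $H$ with the separation dimension of $H$, defined below. For a graph
$H$ of maximum degree $D$, Alon et al.\ \cite{Alon} bounded this parameter by
$2^{9\log^*D}D$, and showed that it is at least $\lceil D/2\rceil$ for almost
all $D$-regular graphs. Scott and Wood \cite{SW} lowered the upper bound to
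$20D$. Both upper bounds are proved by inductions that use the Lov\'asz Local
Lemma, and both inductions take (\ref{cmsbound}) as their base case.

\subsection{Boxes from Separating Functions}
The \emph{line graph} $L(H)$ of a multigraph $H$ has the edges of $H$ as its
vertices, two of them being adjacent when they have a common end. Edges with
no common end are \emph{disjoint}. A function $f:V(H)\rightarrow\mathbb{R}$
\emph{separates} two edges if its values at both ends of one edge are smaller
than its values at both ends of the other. The \emph{separation dimension}
$\pi(H)$ is the least positive integer $k$ for which there are $k$ functions
such that every two disjoint edges are separated by one of them. We need only
the easy half of the identity mentioned above.

\begin{lemma}[Basavaraju et al.\ \cite{Pairwise,BCGMR}]
\label{boxlemma}
For every multigraph $H$, $\boxi(L(H))\leq\pi(H)$.
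\end{lemma}
\begin{proof}
Use the $k=\pi(H)$ functions as coordinates to place the vertices of $H$ in
$\mathbb{R}^k$. Give each edge the smallest $k$-box containing its two ends.
The boxes of edges with a common end meet at that end, and the boxes of
disjoint edges have disjoint projections on some axis.
\qed
\end{proof}

\subsection{Preliminaries}
Graphs are finite and simple, and multigraphs may have parallel edges. We
assume that there are no loops, since replacing a loop by an edge to a new
vertex does not change the line graph. We write $[n]$ for $\{1,\ldots,n\}$.
The maximum degree, clique number and chromatic number of $G$ are written
$\Delta(G)$, $\omega(G)$ and $\chi(G)$. Greedy colouring gives
$\chi(G)\leq\Delta(G)+1$. The right side of (\ref{cmsbound}) is defined only
for $\Delta\geq 2$; graphs with $\Delta\leq 1$ have boxicity $1$.

\subsection{Our Results}
We show that every graph $H$ of maximum degree $D$ satisfies
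\[\pi(H)\leq 7D+5.\]
From this we deduce, for the line graph $G$ of any multigraph, both
(\ref{cmsbound}) and $\boxi(G)\leq 7\omega(G)+5$. The construction is
deterministic, takes polynomial time and relies on no outside result. The last
section, which is not needed for these bounds, shows that
$\pi(H)\leq 2D+O(\log D)$.

The idea is as follows. If both ends of an edge $ab$ are sent to one point,
then to separate $ab$ from $cd$ we must keep that point out of the interval
between $c$ and $d$. Doing this for all $cd$ is what costs about
$\log_2\log_2\Delta$ permutations for each matching in \cite{CMS}. We instead
give each vertex a label, and deal at once with all pairs of edges in which
the label of $b$ differs from those of $c$ and $d$. For the remaining pairs,
two orders for each of $D$ star forests are enough.

Several ingredients come from earlier work. The use of two orders that differ
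in the direction within each colour class is found in \cite{CMS,Pairwise}.
In \cite{Pairwise,SW}, pairs of edges are also divided according to the
colours they share, and a distance-two colouring is used for this in
\cite{Alon}. The stars of a star forest are treated as blocks in
\cite{Sparse}. Moving selected colour classes to the end of a fixed order is a
familiar device, used with a colour and a level for each vertex by Majumder
and Mathew \cite{MM}. Lemma \ref{setlemma} is a variant of the standard
constructions of cover-free families \cite{KS,EFF}. Finally, it is known that
$D$ star forests cover a graph of maximum degree $D$ (see, for example,
\cite[Proposition 5]{Unbent}). What appears to be new is the choice of star
forests with nested sets of centres in Lemma \ref{starlemma}, and its use in
Theorem \ref{separationtheorem}.

\section{Two Greedy Colourings}
In this section and the next, $H$ is a graph with $n$ vertices and maximum
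degree $D\geq 1$, and $q=D+1$. Each map $p_t$ in the following lemma collapses
the stars of a star forest onto their centres, which are the vertices $v$ with
$\tau(v)\leq t$.

\begin{lemma}
\label{starlemma}
There are a numbering $V(H)=[n]$, a proper colouring
$\tau:V(H)\rightarrow[q]$ and maps $p_1,\ldots,p_D:V(H)\rightarrow V(H)$ with
the following properties:\\
(i) $p_t(v)$ is a neighbour of $v$ if $t<\tau(v)$, and $p_t(v)=v$ if
$t\geq\tau(v)$;\\
(ii) for every edge $ab$ with $b<a$, there is a $t\in[D]$ with $t\geq\tau(b)$
and $p_t(a)=b$.
\end{lemma}
\begin{proof}
At the start, all vertices are \emph{unsettled}. In each round
$t=1,2,\ldots$, the unsettled vertices take one turn each, one after another.
If at its turn $v$ has a settled neighbour that it has not yet visited, then
$v$ \emph{visits} one such neighbour, which we call $p_t(v)$. Otherwise $v$
\emph{settles} immediately, and we put $\tau(v)=t$ and $p_s(v)=v$ for all
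$s\geq t$. This gives (i). A vertex makes at most $D$ visits, so it settles by
round $q$.

Number the vertices in the order in which they settle, and let $ab$ be an edge
with $b<a$. Since $b$ settles first, $a$ cannot settle without having visited
$b$. The round $t$ of this visit satisfies $\tau(b)\leq t<\tau(a)\leq q$.
Hence $\tau$ is proper and (ii) holds.
\qed
\end{proof}

Fix a numbering, a colouring $\tau$ and maps $p_t$ as in Lemma
\ref{starlemma}. Each vertex has at most $D^2<q^2$ other vertices within
distance two. So we can greedily choose a second colouring
$\varphi:V(H)\rightarrow\{0,\ldots,q^2-1\}$ in which distinct vertices at
distance at most two get different colours. The \emph{label} of $v$ is the
pair $(\tau(v),\varphi(v))$.

\begin{lemma}
\label{setlemma}
There is a family $\mathcal{S}$ of at most $5q$ subsets of $V(H)$ with the
following property. If $cd$ is an edge and $b$ is a vertex whose label differs
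from the labels of both $c$ and $d$, then some $S\in\mathcal{S}$ contains $b$
but neither $c$ nor $d$.
\end{lemma}
\begin{proof}
Let $x(v)$ and $y(v)$ be the two digits of $\varphi(v)$ in base $q$. Consider
the five functions
\[\tau,\qquad x,\qquad x+\tau,\qquad y,\qquad y+\tau,\]
all taken modulo $q$. Let $\mathcal{S}$ consist of the sets
$\{v~|~z(v)=j\}$, where $z$ is one of these functions and $j$ is a residue.

Suppose that no set in $\mathcal{S}$ contains $b$ and avoids both $c$ and $d$.
Then under each of the five functions, $b$ agrees with $c$ or with $d$. By
symmetry, let $\tau(b)=\tau(d)$. As $\tau$ is proper, $\tau(b)\neq\tau(c)$, so
$b$ cannot agree with $c$ under both $x$ and $x+\tau$. It therefore agrees
with $d$ under one of them, and either way $x(b)=x(d)$. Likewise $y(b)=y(d)$.
Thus $b$ and $d$ have the same label, a contradiction.
\qed
\end{proof}

\section{Separation Dimension of a Graph of Maximum Degree $D$}
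\begin{theorem}
\label{separationtheorem}
If $H$ is a graph of maximum degree $D\geq 1$, then $\pi(H)\leq 7D+5$.
\end{theorem}
\begin{proof}
Recall that the vertices are the integers $1,\ldots,n$. Put
\[h_+(v)=n\varphi(v)+v\qquad\mbox{and}\qquad h_-(v)=n\varphi(v)-v.\]
Both functions are injective and arrange the colour classes of $\varphi$ in
increasing order of colour. Within each class they give opposite orders. Take
$\mathcal{S}$ from Lemma \ref{setlemma}. For $S\in\mathcal{S}$, $t\in[D]$ and
$h\in\{h_+,h_-\}$, define
\[
f_S(v)=\begin{cases} n+1 & \mbox{if } v\in S,\\ v & \mbox{if } v\notin S,
\end{cases}
\qquad\mbox{and}\qquad g_{t,h}(v)=h(p_t(v)).
\]
This gives at most $|\mathcal{S}|+2D\leq 7D+5$ functions. Let $ab$ and $cd$ be
disjoint edges, named so that $a$ is the largest of the four vertices. We show
that one of the functions separates them.

\smallskip\noindent
\textbf{case 1}: The label of $b$ differs from the labels of both $c$ and
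$d$.\\
Choose $S\in\mathcal{S}$ containing $b$ but neither $c$ nor $d$. Then $f_S$ is
smaller than $a$ at $c$ and $d$, and is at least $a$ at $a$ and $b$.

\smallskip\noindent
\textbf{case 2}: The vertex $b$ has the same label as one of $c$ and $d$, say
$d$.\\
By Lemma \ref{starlemma}(ii), there is a $t\in[D]$ with
$t\geq\tau(b)=\tau(d)$ and $p_t(a)=b$. By Lemma \ref{starlemma}(i), we have
$p_t(b)=b$ and $p_t(d)=d$, and the vertex $w=p_t(c)$ is within distance two of
$d$. So $g_{t,h}$ sends both ends of $ab$ to $h(b)$, and sends the ends of
$cd$ to $h(w)$ and $h(d)$.

If $w=d$, either choice of $h$ separates the edges. Otherwise
$\varphi(w)\neq\varphi(d)=\varphi(b)$. Then $w$ comes after both $b$ and $d$
under both $h_+$ and $h_-$, or comes before both under both. Since $h_+$ and
$h_-$ order $b$ and $d$ oppositely, one choice of $h$ puts $h(d)$ strictly
between $h(b)$ and $h(w)$. For this choice, $g_{t,h}$ separates the edges.
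\qed
\end{proof}

\section{Line Graphs}
It remains to compare the linear bound with (\ref{cmsbound}). We also recover
the sharper form, with $\chi-1$ in place of the leading factor $\Delta$, that
appears within the proof in \cite{CMS}.

\begin{theorem}
\label{linegraphtheorem}
Let $G$ be the line graph of a multigraph, with $\Delta=\Delta(G)\geq 2$,
$\omega=\omega(G)$ and $\chi=\chi(G)$. Then $\boxi(G)\leq 7\omega+5$, and
\begin{eqnarray*}
\boxi(G) & \leq & 2(\chi-1)(\lceil\log_2\log_2\Delta\rceil+3)+1\\
         & \leq & 2\Delta(\lceil\log_2\log_2\Delta\rceil+3)+1.
\end{eqnarray*}
\end{theorem}
\begin{proof}
Let $G=L(H)$, and let $H'$ be obtained from $H$ by keeping one edge from each
set of parallel edges. Separation depends only on the ends of the edges, so
$\pi(H)=\pi(H')$. The edges at a vertex form a clique of $G$, so
$\Delta(H')\leq\omega$. Lemma \ref{boxlemma} and Theorem
\ref{separationtheorem} now give $\boxi(G)\leq 7\omega+5$.

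Put $\ell=\lceil\log_2\log_2\Delta\rceil+3$, so that $\ell\geq 3$. As
$\chi-1\leq\Delta$, we need only show that $\boxi(G)\leq 2(\chi-1)\ell+1$.

\smallskip\noindent
\textbf{case 1}: $\chi\geq 6$.\\
Here $\Delta\geq 5$ and so $\ell\geq 5$. Hence
$\boxi(G)\leq 7\chi+5\leq 10(\chi-1)+1\leq 2(\chi-1)\ell+1$.

\smallskip\noindent
\textbf{case 2}: $2\leq\chi\leq 5$.\\
Colour $G$ properly with $\chi$ colours. The colour classes are matchings of
$H$, so any two of them induce a disjoint union of paths and even cycles in
$G$. Such a graph has a $2$-box representation (for a cycle, cut the boundary
of a square into segments). Extend it by giving every other vertex of $G$ a
rectangle containing all these boxes. Any two non-adjacent vertices get
disjoint boxes for some pair of classes, so the product over all pairs
represents $G$. Hence $\boxi(G)\leq\chi(\chi-1)\leq 2(\chi-1)\ell$.
\qed
\end{proof}

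\section{A Better Bound for Large Degree}
The proof of Theorem \ref{separationtheorem} shows that
$\pi(H)\leq|\mathcal{S}|+2D$ for any family $\mathcal{S}$ with the property in
Lemma \ref{setlemma}. For large $D$, the usual random construction of
cover-free families gives a smaller one.

\begin{theorem}
If $H$ is a graph of maximum degree $D\geq 1$, then
$\pi(H)\leq 2D+\lceil 61\ln(D+1)\rceil$.
\end{theorem}
\begin{proof}
Let $q=D+1$ and $m=\lceil 61\ln q\rceil$. Form $m$ random sets of labels by
putting each of the $q^3$ possible labels into each set independently with
probability $1/3$. Given an ordered triple of distinct labels, each set
contains the first and avoids the other two with probability $4/27$. The
probability that all $m$ sets fail for some triple is therefore at most
\[q^9e^{-4m/27}\leq q^{9-244/27}<1.\]
Fix $m$ sets for which no triple fails, and replace each by the set of
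vertices whose labels it contains. The ends of an edge have distinct labels,
so the resulting family has the property in Lemma \ref{setlemma}.
\qed
\end{proof}

Together with the lower bound of Alon et al.\ \cite{Alon}, this places the
largest separation dimension of a graph of maximum degree $D$ between $D/2$
and $(2+o(1))D$. We leave the best constant open.

\end{document}
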